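\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\refname}{Bibliography}

\title{Elementary modifications and the cohomology\\
of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $X$ is a compact Riemann surface of genus $g$, and cohomology
has rational coefficients. Varieties are complex and quasi-projective,
possibly singular or reducible. We view a vector bundle $\E$ on $X\times S$
as a family $(\E_t)_{t\in S}$ of bundles on $X$. Expanding its Chern classes
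along a homogeneous basis of $H^*(X)$ gives classes in $H^*(S)$, their
\emph{K\"unneth components}. We write $\A(\E)$ for the algebra they generate.
It is the smallest graded subalgebra $\A$ of $H^*(S)$ such that
$c(\E)\in H^*(X)\otimes\A$.

Let $\M$ be the moduli space of semistable bundles of rank $r\geq 1$ and
degree $d$ on $X$. When $r$ and $d$ are coprime, these bundles are stable,
$\M$ is smooth, and $X\times\M$ carries Poincar\'e bundles. In that case
Atiyah and Bott \cite{AB} proved:

\begin{theorem}
If $r$ and $d$ are coprime, then $H^*(\M,\mathbf Q)=\A(\E)$ for every
Poincar\'e bundle $\E$.
\end{theorem}

Their proof is gauge-theoretic; an algebraic treatment through the stack of
bundles is given in \cite{HS}. Beauville \cite{B} found a short proof by
adapting the diagonal method of \cite{ES}. He represents the groups
$\mathrm{Ext}^i(E,F)$ by a complex on $\M\times\M$ which degenerates along
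the diagonal, checks the codimension by deformation theory, and applies the
Porteous formula and the Grothendieck--Riemann--Roch theorem.

This note gives a proof that needs none of these tools. Its main computation
is to read off one coefficient in the relation that defines Chern classes.
About $\M$ it uses only three basic facts \cite{L}: semistability is an open
condition, a family of semistable bundles defines a morphism to $\M$, and
$\M$ is projective. Coprimality therefore plays no part, and we obtain the
following statement, whose case $S=\M$ is the theorem.

\begin{proposition}
Let $r\geq1$ and $d$ be arbitrary. Let $\E$ be a family of semistable bundles
of rank $r$ and degree $d$ parametrized by a smooth variety $S$, and let
$f\colon S\to\M$ be the associated morphism. Then
$f^*H^*(\M)\subset\A(\E)$.
\end{proposition}

The idea is to lower the degree one unit at a time until the bundle becomes
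trivial. The geometry involved is known. The use of injections
$\Oo_X^r\to E$, together with a codimension estimate like the one below,
comes from \cite{BGL}. The variety of chains $Q$ is used in \cite{HP},
following Laumon and Heinloth, to compute the motive of the stack of bundles.
The description of one step and its effect on Chern classes are standard for
Quot schemes, see \cite[\S2]{MN} and \cite[\S2.1]{LO}; the latter paper uses
this step to prove relations by induction on the degree. What is new here, to
my knowledge, is to obtain generators from it, through part (ii) of the lemma
below.

\medskip
Fix $\alpha\in H^k(\M)$. A \emph{framing} of a family $\F$ of rank $r$ will
mean a homomorphism $s\colon\Oo^r\to\F$ whose restriction to each curve
$X\times\{t\}$ is an injection of sheaves. We first provide $\E$ with a
framing. Choose a set $D$ of $n>k/2$ points of $X$. Twisting by a line bundle
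on $X$ changes neither $\A(\E)$ nor $f^*H^*(\M)$, so we may assume $d>0$ and
$d/r>2g-2+n$. Semistability and Serre duality then give $H^1(\E_t(-D))=0$.
Hence the spaces $\Hom(\Oo_X^r,\E_t)$ form a vector bundle $V$ over $S$, and
each of them maps onto $\bigoplus_{x\in D}\Hom(\mathbf C^r,\E_t|_x)$. Let
$B\subset V$ be the open set of homomorphisms that are invertible at some
point of $D$. The pull-back of $\E$ to $X\times B$ has a tautological framing.
The complement of $B$ is defined by the vanishing of $n$ determinants in
independent variables, so it has codimension $n$ in the smooth variety $V$.
Since $k<2n$,
\begin{equation}\label{inj}
H^k(S)=H^k(V)\longrightarrow H^k(B)\quad\text{is injective.}
\end{equation}

Next, let $Q$ be the variety of chains of rank $r$ bundles on $X$
\[
\Oo_X^r=G_0\subset G_1\subset\dots\subset G_d,\qquad \deg G_i=i .
\]
To choose $G_i$, given $G_{i-1}$, is to choose a point $x_i\in X$ and a line
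$L_i=G_i/G_{i-1}$ in the $r$-dimensional space $G_{i-1}(x_i)/G_{i-1}$. Thus
$Q$, with its universal chain, is built from a point in $d$ steps, each of
which takes a product with $X$ and then a projective bundle, with
tautological line bundle $L_i$. So $Q$ is smooth, connected and projective,
and \emph{the algebra $H^*(Q)$ is generated by the $x_i^*H^*(X)$ and the
$c_1(L_i)$}.

On the open set $U\subset Q$ where $G_d$ is semistable we have a morphism
$\psi\colon U\to\M$. \emph{The class $\psi^*\alpha$ extends to a class
$\beta\in H^k(Q)$.} Indeed, let $W$ be the closure of the graph of $\psi$ in
$Q\times\M$, with projections $p$ to $Q$ and $q$ to $\M$. Then $W$ is compact
and $p$ is an isomorphism over $U$, so we may take for $\beta$ the Poincar\'e
dual of $p_*(q^*\alpha\cap[W])$.

We now connect $B$ with $Q$. Let $(\F,s)$ be a framed family of rank $r$ and
degree $e>0$, parametrized by a variety $Z$. Let $P\to X\times Z$ be the
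bundle of one-dimensional quotients of $\F$, with tautological quotient $L$
and projection $x\colon P\to X$, and put $h=c_1(L)$. The composite
$\Oo^r\to\F\to L$ is a section of $L^{\oplus r}$ on $P$; let $Z'$ be its zero
set. (We omit pull-backs from the notation.) Let $\Gamma\subset X\times Z'$ be
the graph of $x$, a Cartier divisor, and put
\[
\F'=\ker\,(\F\longrightarrow L|_\Gamma)\qquad\text{on }X\times Z'.
\]
This is a family of bundles of degree $e-1$. By the definition of $Z'$, the
map $s$ factors through $\F'$, which is therefore framed.

Starting from $Z_d=B$ and $\F_d=\E$, put $Z_{i-1}=Z_i'$ and $\F_{i-1}=\F_i'$
for $i=d,\dots,1$. On $X\times Z_0$ we obtain
\[
\Oo^r\xrightarrow{\ s\ }\F_0\subset\F_1\subset\dots\subset\F_d=\E .
\]
The first arrow is an isomorphism, because on each curve its determinant is a
nonzero section of a line bundle of degree $0$. The chain thus defines a
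morphism $\varphi\colon Z_0\to U\subset Q$, under which $x_i$ and $L_i$ pull
back to the map $x$ and the bundle $L$ of the step $Z_{i-1}\to Z_i$. Moreover
$\psi\circ\varphi$ is the composite $Z_0\to S\to\M$. Hence \emph{the pull-back
of $f^*\alpha$ to $Z_0$ equals $\varphi^*\beta$, a polynomial in the classes
$h$ and $x^*\xi$, $\xi\in H^*(X)$, introduced at the $d$ steps.}

Apply the following lemma $d$ times, starting with the image of $\A(\E)$ in
$H^*(B)$. It shows that the pull-back of $f^*\alpha$ to $B$ lies in that
image. By \eqref{inj} we get $f^*\alpha\in\A(\E)$, which proves the
proposition.

\begin{lemma}
With $(\F,s)$, $Z$ and $Z'$ as above, let $\A$ be a graded subalgebra of
$H^*(Z)$ containing $\A(\F)$. Let $\A'$ be the subalgebra of $H^*(Z')$
generated by $h$ and the pull-backs of $\A$ and $H^*(X)$. Then:
\begin{itemize}
\item[\rm(i)] $\A'$ contains $\A(\F')$;
\item[\rm(ii)] a class $u\in H^*(Z)$ whose pull-back lies in $\A'$ belongs
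to $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The kernel of $\F\oplus L\to L|_\Gamma$ is an extension of $L$ by $\F'$,
and also of $\F$ by $L(-\Gamma)$. Therefore
\[
c(\F')=c(\F)\,(1+h-[\Gamma])\,(1+h)^{-1}.
\]
The class $[\Gamma]=c_1(\Oo(\Gamma))$ is pulled back from $X\times X$ by
$\mathrm{id}\times x$, so all three factors lie in $H^*(X)\otimes\A'$.

(ii) Take a homogeneous basis $(\xi_a)$ of $H^*(X)$ containing the class
$\omega$ of a point. By the K\"unneth and projective bundle theorems, $H^*(P)$
is a free $H^*(Z)$-module with basis $\xi_ah^j$, $0\leq j<r$, and
\begin{equation}\label{chern}
h^r=c_1(\F)\,h^{r-1}-c_2(\F)\,h^{r-2}+\dots+(-1)^{r-1}c_r(\F).
\end{equation}
Since $c(\F)\in H^*(X)\otimes\A$, the classes whose coordinates all lie in
$\A$ form a subalgebra $R$ of $H^*(P)$ containing $h$. Its image in $H^*(Z')$
is $\A'$.

By hypothesis there is $v\in R$ such that $u-v$ vanishes on $Z'$. It then
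vanishes on an open neighbourhood that deformation retracts onto $Z'$; such a
neighbourhood exists because the pair $(P,Z')$ can be triangulated. On the
other hand, $h^r=c_r(L^{\oplus r})$ vanishes on $P\smallsetminus Z'$, where
$L^{\oplus r}$ has a nowhere zero section. These two open sets cover $P$, so
the product $(u-v)h^r$ is zero, and
\[
u\,h^r=v\,h^r\in R .
\]
The coefficient of $\omega$ in $c_1(\F)$ is the degree $e$. By \eqref{chern},
the coordinate of $uh^r$ along $\omega h^{r-1}$ is therefore $eu$. Thus
$eu\in\A$, and since $e>0$ we have $u\in\A$.
\end{proof}

\noindent\emph{Remarks.}
a) The compactness of $\M$ is used only to extend $\psi^*\alpha$ to $Q$. No
information about the unstable locus $Q\smallsetminus U$ is needed, not even
its codimension. Nor do we need the dimension or the smoothness of the
varieties $Z_i$, or any transversality.

\smallskip
b) The present method and that of \cite{B} extend the theorem in different
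directions. The diagonal method also treats smooth projective fine moduli
spaces of stable sheaves on varieties of higher dimension, provided the groups
$\mathrm{Ext}^i(E,F)$ vanish for $i\geq2$. The argument above is specific to
curves and does not recover that extension. It does apply when $r$ and $d$
have a common factor, although $\M$ is then singular in general and has no
Poincar\'e bundle.

\end{document}
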